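\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathscr{L}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Square roots with prescribed period length]
{Counting square roots whose continued fractions have prescribed period length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every fixed $k$, an asymptotic formula is obtained for the number of $D\leq x$ such that the continued fraction of $\sqrt D$ has period length $k$. The order is $\sqrt x$ for odd $k$ and $\sqrt x\log x$ for even $k$. The same holds for squarefree $D$, and the number of prime $D$ is $O(\sqrt x/\log x)$. The proof passes to short arithmetic progressions on which all partial quotients become polynomials.
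\end{abstract}

\maketitle

\section{Introduction and main results}

For a positive integer $D$ which is not a square, Lagrange's theorem gives
\[
\sqrt D=[a_0;\overline{a_1,\dots,a_\ell}],
\]
where we take $\ell=\ell(D)$ minimal. Here $a_\ell=2a_0$, and the word $(a_1,\dots,a_{\ell-1})$ is symmetric. One period produces the fundamental unit $\varepsilon_D$ of $\bZ[\sqrt D]$, which has norm $(-1)^\ell$. The frequency of very long periods was bounded by Rockett and Sz\"usz \cite{RS90} and by Battistoni, Greni\'e and Molteni \cite{BGM24}. Our question is how often the period has a given length.

For $k\geq1$ and $x\geq4$, put
\[
S_k(x):=|\{D\leq x:\ D\neq\square,\ \ell(D)=k\}|.
\]
Let $S_k^\flat(x)$ and $\pi_k(x)$ be the corresponding counts of squarefree $D$ and of prime $D$. Every length does occur; see \cite{Fr88} and also \cite{HK91}.

\begin{theoremABC}[Friesen]\label{thm:Friesen}
For each $k\geq1$, there are infinitely many squarefree $D$ with $\ell(D)=k$.
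\end{theoremABC}

The proof fixes the symmetric word. The admissible $a_0$, if there are any, then fill an arithmetic progression, and $D$ runs through the values of a quadratic polynomial. Golubeva \cite{Go91} described the $D$ of given even period in this manner and summed their class numbers for a fixed word. In \cite{Go97} she made progress towards a conjectural estimate for the number of primes of given period. The quadratic polynomials that yield bounded periods were determined by Schinzel \cite{Sc61}; see also \cite{PW99}.

\begin{theoremABC}[Schinzel]\label{thm:Schinzel}
Let $f(t)=A^2t^2+Bt+C$ with $A,B,C\in\bZ$, $A>0$ and $\Delta=B^2-4A^2C\neq0$. Then $\ell(f(t))$ remains bounded as $t\rightarrow+\infty$ if and only if $\Delta\mid4(2A^2,B)^2$.
\end{theoremABC}

Both theorems treat one family at a time, which does not suffice to evaluate $S_k(x)$. The entries of the word may be as large as $\sqrt x$, so about $x^{[k/2]/2}$ words are in play. For most of them the difference of the progression exceeds $\sqrt x$, and one must decide whether its first term is in range. Such first terms affect the main term: for odd $s\geq3$,
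\[
\sqrt{s^2+4}=[s;\overline{(s-1)/2,1,1,(s-1)/2,2s}].
\]
One may also start from the inequality $\varepsilon_D<(2\sqrt D)^{\ell}$ and count small units, as initiated by Hooley \cite{Ho84}. Diao \cite{Di26} has recently shown that $\varepsilon_D$ exceeds any fixed power of $D$ for almost all $D$. However, even Hooley's conjecture would only give $S_k(x)\ll\sqrt x\log^2x$.

We know of no earlier determination of the order of $S_k(x)$ for general $k$. We prove an asymptotic formula for all $k$.

\begin{theorem}\label{thm:main}
For each $k\geq1$ there are constants $C_k\geq C_k^\flat>0$ such that the following holds as $x\rightarrow+\infty$. If $k$ is odd, then for some $\delta=\delta(k)>0$,
\[
S_k(x)=C_k\sqrt x+O(x^{\frac12-\delta}),\qquad S_k^\flat(x)=(C_k^\flat+o(1))\sqrt x.
\]
If $k$ is even, then
\[
S_k(x)=(C_k+o(1))\sqrt x\log x,\qquad S_k^\flat(x)=(C_k^\flat+o(1))\sqrt x\log x.
\]
\end{theorem}

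The constant $C_k$ is a convergent series of rational numbers, given in \eqref{eq:Codd} and \eqref{eq:Ceven}. The classical descriptions of the periods $1,2,3$ give $C_1=1$, $C_2=\frac34$ and $C_3=\sum_{m\geq1}(4m^2+1)^{-1}$.

\begin{theorem}\label{thm:primes}
For each $k\geq1$, we have $\pi_k(x)\ll\sqrt x/\log x$.
\end{theorem}

This is the order predicted for the prime values of a single irreducible quadratic polynomial. For $k=1$, a matching lower bound would produce infinitely many primes $a^2+1$.

Behind these results is a description of almost all $D$ of period $k$. A \emph{representation} of $D$ is a quadruple of integers $(q,c,g,s)$ with $q,c,s\geq1$, $g\neq0$ and
\begin{equation}\label{eq:rep}
4q^2D=c^2(g^2s^2-4g),\qquad 2\mid gcs,\qquad (gcs/2,q)=(c,s)=1.
\end{equation}
For $q=c=1$ this is the Richaud--Degert shape $D=M^2-g$ with $g\mid 2M$. Let $\cR_k(B)$ be the set of $D$ having a representation with $q,c\leq B$, and with $g=-1$ in case $k$ is odd. Put $L=1$ for odd $k$ and $L=\log x$ for even $k$.

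\begin{theorem}\label{thm:structure}
For each $k\geq1$ there is $\delta=\delta(k)>0$ such that, uniformly in $B\geq1$,
\[
|\{D\leq x:\ \ell(D)=k,\ D\notin\cR_k(B)\}|\ll B^{-\frac1{50}}\sqrt xL+x^{\frac12-\delta}.
\]
\end{theorem}

\begin{corollary}
Given $k$ and $\varepsilon>0$, there is $\delta>0$ such that all but $O(x^{\frac12-\delta})$ of the $D\leq x$ with $\ell(D)=k$ satisfy \eqref{eq:rep} with $q,c\leq x^\varepsilon$.
\end{corollary}

The proof does not use the whole word. We stop the expansion just before the denominators of the convergents reach $\sqrt x$. This places $D$ in one of a controlled number of quadratic families. The central step, Theorem \ref{thm:key}, is a version of Theorem \ref{thm:Schinzel} with a power saving that is uniform in the coefficients. To prove it, we cut each family into short progressions on which the remaining partial quotients are polynomials. On each progression, either the period is $k$ for boundedly many terms, or the Pell equation has a polynomial solution.

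Cutting into progressions by Weyl's method is a device familiar from the work of Gowers \cite[Section 5]{Gow01}, and the use of polynomial units is due to Schinzel. The computation of periods in Section \ref{sec:family} follows ideas of Cohen \cite{Co74} and Raney \cite{Ra73}.

\subsection*{Notation and convention}
The integer $k$ is fixed, and $N=\sqrt x$. We write $[y]$ for the integral part of $y$, and $\|y\|$ for its distance to $\bZ$. The letter $\varpi$ denotes a prime, and $\varepsilon$ an arbitrarily small positive number that may change from line to line. Implied constants may depend on $k$ and $\varepsilon$. A \emph{progression} is a finite arithmetic progression of integers, possibly with a single term.

\section{Preliminary transformations}

\subsection{From continued fractions to lines}
We recall some classical facts \cite{Pe54}. Let $M_j/q_j$ be the convergents of $\sqrt D$, with $M_{-1}=1$, $q_{-1}=0$, and let $\xi_j=(u_j+\sqrt D)/v_j$ be its complete quotients. For $j\geq1$ we have $0<u_j<\sqrt D$, $0<v_j<2\sqrt D$ and
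\begin{equation}\label{eq:uv}
\begin{gathered}
(-1)^jv_j=M_{j-1}^2-Dq_{j-1}^2,\qquad (-1)^ju_j=Dq_{j-1}q_{j-2}-M_{j-1}M_{j-2},\\
a_j=[(u_j+a_0)/v_j].
\end{gathered}
\end{equation}
Moreover, $v_j=1$ if and only if $\ell\mid j$, in which case $a_j=2a_0$. Finally,
\begin{equation}\label{eq:unit}
\varepsilon_D=M_{\ell-1}+q_{\ell-1}\sqrt D=\xi_1\cdots\xi_\ell<(2\sqrt D)^\ell.
\end{equation}

Call a reduced fraction $p/q$ \emph{short} if $p/q=[0;b_1,\dots,b_j]$ with $0\leq j<k$ and positive integers $b_i$. Since $q\geq b_1\cdots b_j$, there are $O(R^{1+\varepsilon})$ short fractions with $q\leq R$. Hence, for fixed $\kappa>0$,
\begin{equation}\label{eq:short}
\sum_{\substack{p/q\text{ short}\\ q\leq R}}\frac1q\ll R^\varepsilon,\qquad
\sum_{\substack{p/q\text{ short}\\ q>R}}\frac1{q^{1+\kappa}}\ll R^{-\kappa+\varepsilon}.
\end{equation}

Let $p/q$ be short with $q\leq N$, and let $Q\equiv p^2\pmod q$ with $0<|Q|<2N$. In particular $(Q,q)=1$. The \emph{line} $\Lambda(p,q,Q)$ is the set of non-square $D\leq x$ such that
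\[
M^2-Dq^2=Q\quad\text{and}\quad|Q|<2\sqrt D,\qquad\text{where }M=q[\sqrt D]+p.
\]
For such $D$, the integer $a=[\sqrt D]$ satisfies $2pa\equiv(Q-p^2)/q\pmod q$. Thus $2M$ lies in one class modulo $q^2$, and $a$ lies in at most two classes modulo $q$. The line is therefore covered by at most two families
\begin{equation}\label{eq:param}
D(t)=\frac{M(t)^2-Q}{q^2},\quad M(t)=qa(t)+p,\quad a(t)=a^*+qt,\quad 0\leq t\leq \frac Nq.
\end{equation}
Here $D(t)\in\bZ[t]$ has leading coefficient $q^2$ and discriminant $4Q$.

Suppose that $D\leq x$, $\ell(D)=k$, $0\leq j<k$ and $q_j\leq N$. Then $M_j/q_j-a_0$ is short. As $|M_j-q_j\sqrt D|<1/q_{j+1}$, we see that $D$ lies on a line with
\begin{equation}\label{eq:online}
q=q_j,\qquad |Q|\leq 3q_jN/q_{j+1}.
\end{equation}
Note also that $q_0=1$ and $q_k\geq a_k=2a_0>\sqrt D$.

\begin{lemma}\label{lm:crude}
We have $S_k(x)\ll x^{\frac12+\varepsilon}$.
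\end{lemma}

\begin{proof}
If $N/2<\sqrt D\leq N$, choose $j<k$ with $q_j\leq N/2<q_{j+1}$. Then $|Q|\leq6q$ in \eqref{eq:online}. Each short fraction gives $O(1)$ such lines, each with $O(N/q)$ members. Apply \eqref{eq:short} and sum over dyadic ranges.
\end{proof}

\subsection{Analysis of regular members}
A member $D$ of $\Lambda(p,q,Q)$ is called \emph{regular} if $\ell(D)=k$ and
\begin{equation}\label{eq:regular}
\varepsilon_D=|Q|^{-\frac n2}(M+q\sqrt D)^n\quad\text{for some }1\leq n\leq3k\text{ with }|Q|^{\frac n2}\in\bZ.
\end{equation}

\begin{lemma}\label{lm:regular}
Every regular member of $\Lambda(p,q,Q)$ has a representation $(q,c,g,s)$ with
\[
Q=gc^2,\qquad 2M=|g|cs,
\]
and $g=-1$ if $k$ is odd. For given $g$ and $c$, the number of regular members with such a representation is
\[
\ll\frac{N}{q|g|c^{3/2}}+N^\varepsilon.
\]
\end{lemma}

\begin{proof}
Put $\alpha=M+q\sqrt D$. By \eqref{eq:regular}, $\alpha^2/|Q|$ is an algebraic integer. Its trace is $(4M^2-2Q)/|Q|$, so $Q\mid4M^2$. Write $2M=ds$ and $|Q|=dc$ with $(c,s)=1$. Then $c\mid ds^2$, hence $c\mid d$. With $g=Q/c^2$ we have $d=|g|c$, and \eqref{eq:rep} follows.

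Put $\nu=[(n-1)/2]$ and
\[
W_n(X)=\sum_{0\leq i\leq\nu}(-1)^i\binom{n-1-i}{i}X^{\nu-i}.
\]
This polynomial is monic, with the distinct roots $4\cos^2(\pi i/n)$, $1\leq i\leq\nu$. Its constant term is $\pm1$ for odd $n$ and $\pm n/2$ for even $n$. As $4M^2/Q=gs^2$, the usual formula for Lucas sequences reads
\[
\frac{\alpha^n-\overline\alpha^n}{\alpha-\overline\alpha}=(2M)^{n-1-2\nu}Q^\nu W_n(gs^2).
\]
The coefficient of $\sqrt D$ in $\varepsilon_D$ is therefore
\[
\pm\frac{qW_n(gs^2)}{c\sqrt{|g|}}\quad(n\text{ odd}),\qquad \pm\frac{qsW_n(gs^2)}{c}\quad(n\text{ even}).
\]
It is an integer, and $\sqrt{|g|}\in\bZ$ when $n$ is odd. Since $(q,gc)=(c,s)=1$, we get in both cases
\begin{equation}\label{eq:conductor}
c\mid W_n(gs^2).
\end{equation}
For odd $n$ we also find that $\sqrt{|g|}$ divides $W_n(gs^2)\equiv\pm1\pmod g$, so $|g|=1$. Taking norms in \eqref{eq:regular} gives $(\sgn Q)^n=(-1)^k$. If $k$ is odd, then $n$ is odd and $g=-1$.

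Now fix $g,c,n$. A fixed separable monic polynomial in $\bZ[X]$ has $O(c^\varepsilon)$ roots modulo $c$; see \cite{Hu81}. By \eqref{eq:conductor}, $(g,c)$ divides $W_n(0)$ and is bounded. Since $(s,c)=1$, it follows that $s$ lies in $O(c^\varepsilon)$ classes modulo $c$. The class of $2M$ modulo $q^2$ fixes $s$ modulo $q^2$, and $s\leq4qN/(|g|c)$. This leaves
\[
\ll c^\varepsilon\Big(\frac{N}{q|g|c^2}+1\Big)
\]
values of $s$, each of which determines $D$.
\end{proof}

\subsection{Short fractions and modular square roots}
We shall need to know that the numerator of a short fraction is rarely a square root of a small integer modulo the denominator.

\begin{lemma}\label{lm:roots}
Let $Q\neq0$ and $R\geq2$. Consider the short fractions $p/q$ with $q\leq R$ and $p^2\equiv Q\pmod q$. All but $O(|Q|R^{\frac12+\varepsilon})$ of them have the following property: $Q=w^2$ for an integer $w\geq1$, and
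\begin{equation}\label{eq:split}
q=q'u,\qquad p=p'u+\sigma w,\qquad u\geq q',\qquad p'u\equiv-2\sigma w\pmod{q'}
\end{equation}
for some short $p'/q'$, some integer $u$ and some $\sigma=\pm1$.
\end{lemma}

\begin{proof}
We may assume $q\geq2$. Let $p'/q'$ be the last convergent of $p/q$ with $q'\leq\sqrt q$. It is short, and $r=q'p-p'q$ satisfies $|r|<\sqrt q$. The integer
\[
m:=\frac{r^2-Qq'^2}{q}=\frac{p^2-Q}{q}\,q'^2-2pp'q'+qp'^2
\]
satisfies $|m|\leq|Q|+1$ and $m\equiv-p'r\pmod{q'}$.

If $m\neq0$, then $m$, $p'/q'$ and $r$ determine $q$, and then $p$. The congruence fixes $r$ modulo $q'$. By \eqref{eq:short}, the number of these fractions is
\[
\ll|Q|\sum_{\substack{p'/q'\text{ short}\\ q'\leq\sqrt R}}\frac{\sqrt R}{q'}\ll|Q|R^{\frac12+\varepsilon}.
\]

If $m=0$, then $Q=w^2$ and $r=\sigma q'w$. Hence $q'\mid q$, and with $u=q/q'$ we get $p=p'u+\sigma w$ and $u\geq q'$. Finally, $q'u$ divides $p^2-w^2=p'u(p'u+2\sigma w)$, which gives the congruence in \eqref{eq:split}.
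\end{proof}

\section{Asymptotic evaluation of $S_k(x)$}

\subsection{Reduction to regular members}
The next theorem is proved in Section \ref{sec:irregular}.

\begin{theorem}\label{thm:key}
For each $0<\eta<1$ there is $0<\delta(\eta)\leq\eta/2$, depending only on $\eta$ and $k$, with the following property. On every line with $q\leq N^{1-\eta}$, the number of members that have period $k$ and are not regular is $O_\eta(N^{1-\delta(\eta)}/q)$.
\end{theorem}

The saving deteriorates as $\eta\rightarrow0$. It will nevertheless suffice, because a bounded number of convergents must leave a gap at one of boundedly many prescribed scales.

\begin{lemma}\label{lm:cover}
There are $\delta_0=\delta_0(k)>0$ and a family $\sL$ of $O(N^{1-2\delta_0})$ lines, all with $q\leq N^{1-\delta_0}$, such that all but $O(N^{1-\delta_0})$ of the $D\leq x$ with $\ell(D)=k$ are regular members of some line in $\sL$.
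\end{lemma}

\begin{proof}
Put $\eta_0=\frac12$, $\eta_{i+1}=\delta(\eta_i)/2$ and $\delta_0=\eta_k/2$. Let $\sL$ consist of the lines which, for some $0\leq i<k$, satisfy
\begin{equation}\label{eq:level}
q\leq N^{1-\eta_i},\qquad |Q|\leq3qN^{\eta_{i+1}}.
\end{equation}
For given $i$, each short fraction carries $O(N^{\eta_{i+1}})$ such lines. As $\eta_{i+1}\leq\eta_i/4$, the bound for $|\sL|$ follows.

By Lemma \ref{lm:crude} we may assume $\sqrt D>N^{1-\eta_k}$, so that $q_k>N^{1-\eta_k}$. One of the $k$ disjoint intervals
\[
]N^{1-\eta_i},N^{1-\eta_{i+1}}],\qquad 0\leq i<k,
\]
contains none of $q_1,\dots,q_{k-1}$. For this $i$, there is $j<k$ with $q_j\leq N^{1-\eta_i}$ and $q_{j+1}>N^{1-\eta_{i+1}}$. By \eqref{eq:online}, $D$ lies on a line satisfying \eqref{eq:level}. By Theorem \ref{thm:key} and \eqref{eq:short}, the members of period $k$ that are not regular number
\[
\ll\sum_{0\leq i<k}N^{\eta_{i+1}}N^{1-2\eta_{i+1}+\varepsilon}\ll N^{1-\delta_0}.\qedhere
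\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}
By Lemmas \ref{lm:regular} and \ref{lm:cover}, the quantity to be estimated is $O(N\Sigma+N^{1-\delta_0})$, where
\[
\Sigma=\sum\frac1{q|g|c^{3/2}}.
\]
The sum runs over the triples $(p/q,g,c)$ that arise from a regular member $D\notin\cR_k(B)$ of a line in $\sL$. For these, $p/q$ is short, $\max\{q,c\}>B$, and $Q=gc^2\equiv p^2\pmod q$. In particular, $p/q$ and $c$ fix $g$ modulo $q$. We show that $\Sigma\ll B^{-1/50}L$, distinguishing three cases.

\smallskip
\emph{Case I: $|g|>q$.} Then $k$ is even. The sum of $1/|g|$ over one class modulo $q$, with $q<|g|<2N$, is $O(L/q)$. By \eqref{eq:short}, the contribution is
\[
\ll L\sum_{\substack{p/q\text{ short},\ c\geq1\\ \max\{q,c\}>B}}\frac1{q^2c^{3/2}}\ll B^{-\frac12}L.
\]

\emph{Case II: $|g|\leq q$ and $|Q|>q^{1/5}$.} There are $O(1)$ values of $g$ for given $p/q$ and $c$. Also
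\[
|g|c^{3/2}\geq|Q|^{1/8}c^{5/4}\geq q^{1/40}c^{5/4}.
\]
By \eqref{eq:short}, the contribution is $O(B^{-1/50})$.

\smallskip
\emph{Case III: $|Q|\leq q^{1/5}$.} Now $c\leq q$, so $q>B$. For each $Q$, the sum of $|g|^{-1}c^{-3/2}$ over $gc^2=Q$ is bounded. The fractions with $R/2<q\leq R$ that do not have the property in Lemma \ref{lm:roots} thus contribute
\[
\ll\frac1R\sum_{|Q|\leq R^{1/5}}|Q|R^{\frac12+\varepsilon}\ll R^{-\frac1{10}+\varepsilon}.
\]
Summed over dyadic $R\geq B$, this is acceptable.

For the other fractions we have \eqref{eq:split}, with $g=h^2$ and $w=hc$. In particular $k$ is even. We claim that $D$ has a second representation, whose first two entries are $q'$ and $w$. Put
\[
M'=q'[\sqrt D]+p',\qquad Q'=M'^2-Dq'^2,
\]
so that $M=uM'+\sigma w$. From $Dq^2=M^2-w^2$ we get
\[
u^2Q'=(M-\sigma w)^2-M^2+w^2=-2\sigma wuM',\qquad\text{that is,}\qquad uQ'=-2\sigma wM'.
\]
We have $(u,w)=1$ since $(q,Q)=1$. Also $w\mid2M$, so $w\mid2M'$. Therefore $Q'=g'w^2$ with $g'\in\bZ$ and $2M'=|g'|wu$. Hence $(q',w,g',u)$ is a representation of $D$, as claimed.

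Since $D\notin\cR_k(B)$, we must have $\max\{q',hc\}>B$. By \eqref{eq:split}, $u$ lies in at most two classes modulo $q'$, and $q'\leq u\leq N$. The sum of $1/u$ is thus $O(L/q')$, and the remaining contribution is
\[
\ll L\sum_{\substack{p'/q'\text{ short},\ h,c\geq1\\ \max\{q',hc\}>B}}\frac1{q'^2h^2c^{3/2}}\ll B^{-\frac14}L.
\]
This proves Theorem \ref{thm:structure}, with $\delta=\delta_0/2$.\qed

\subsection{Periods inside a family: after Cohen and Raney}\label{sec:family}
It remains to count the $D\in\cR_k(B)$ of period $k$.

\begin{lemma}\label{lm:family}
Let $q,c\leq B$, and consider the positive integers $D$ having a representation $(q,c,g,s)$ with $s>4B^3$.
\begin{enumerate}
\item Such a $D$ is not a square. It has no other representation whose first two entries are at most $B$ and whose last entry exceeds $4B^3$.
\item If $g=-1$, then $\ell(D)$ depends only on $q,c$ and the class of $s$ modulo $2qc$.
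\item If $|g|>B^3$, then $\ell(D)$ depends only on $q,c$, the sign of $g$, and the classes of $g$ and $s$ modulo $2qc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=|g|cs/2$, so that $M^2-Dq^2=gc^2$. Then
\[
0<\Big|\sqrt D-\frac Mq\Big|\leq\frac{|g|c^2}{qM}=\frac{2c}{qs}<\frac1{2qB^2}.
\]
So $\sqrt D$ is not an integer, and $M/q$ is the only fraction of denominator at most $B$ within $1/(2B^2)$ of $\sqrt D$. This fraction determines the representation, because $s/c$ is the reduced form of $2M/|M^2-Dq^2|$. This proves (1).

Put $\sigma=\sgn g$, $w_0=|g|s$, $w_1=s$ and
\[
\beta_0=\frac{w_0}2+\frac{q\sqrt D}{c},\qquad\beta_1=\frac{\beta_0}{|g|}.
\]
Then $\beta_0^2-w_0\beta_0+g=0$. With indices taken modulo $2$, we have
\[
\beta_i=w_i-\frac{\sigma}{\beta_{i+1}},\qquad\beta_i\geq\frac s2>2qc.
\]
Consider any number
\begin{equation}\label{eq:state}
y=\frac{\kappa\beta_i+\mu}{\nu},\qquad\kappa,\mu,\nu\in\bZ,\quad\kappa,\nu\geq1,\quad\kappa\nu=qc.
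\end{equation}
One such number is $\sqrt D=(c\beta_0-M)/q$. Of the two expansions of the rational number $z=(\kappa w_i+\mu)/\nu$, choose $z=[b_0;b_1,\dots,b_r]$ with $(-1)^r=-\sigma$. Let $R$ be the denominator of $z$, and $R^-$ that of the preceding convergent. Then $R\mid\nu$ and $0\leq R^-\leq R$. Define $y'$ by $y=[b_0;b_1,\dots,b_r,y']$. Comparing the two expressions
\[
y-z=\frac{-\sigma\kappa}{\nu\beta_{i+1}}=\frac{(-1)^r}{R(Ry'+R^-)},
\]
we obtain
\[
y'=\frac{(\nu/R)\beta_{i+1}-\kappa R^-}{\kappa R}\geq\frac{\beta_{i+1}}{qc}-1>1.
\]
Thus the continued fraction of $y$ starts with the block $b_0,\dots,b_r$, and the next complete quotient $y'$ is again of the form \eqref{eq:state}. Moreover, $b_1,\dots,b_r\leq R\leq qc$. The length $r$ and the new triple $(\kappa,\mu,\nu)$ depend only on $\sigma$, $\kappa$, $\nu$ and $z$ modulo $1$.

Iterating, we split the continued fraction of $\sqrt D$ into blocks. The lengths of the blocks, and the pairs $(\kappa,\nu)$ at their starts, depend only on $q,c,\sigma$ and the classes of $g,s$ modulo $2qc$.

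If $j\geq1$ and $v_j=1$, then $a_j=2a_0>\sqrt D\geq cs/(4q)>qc$. So $j$ is the start of a block. At the start of a block, comparing the coefficients of $\sqrt D$ in \eqref{eq:state} gives
\[
\frac1{v_j}=\frac{\kappa q}{\nu c}\quad(i=0),\qquad\frac1{v_j}=\frac{\kappa q}{\nu c|g|}\quad(i=1).
\]
For $g=-1$ the two expressions agree. For $|g|>B^3\geq\kappa q$ the second is never $1$. In both cases the least $j\geq1$ with $v_j=1$ depends only on the stated data.
\end{proof}

\subsection{Concluding Theorem \ref{thm:main}}
For fixed $q,c$, whether \eqref{eq:rep} defines an integer $D$ and a representation of it depends only on $g,s$ modulo $4q^2c$. For $s\geq4$ we have
\begin{equation}\label{eq:size}
\Big|\frac{2q\sqrt D}{c}-|g|s\Big|\leq1.
\end{equation}

\emph{Odd $k$.} Let $\rho_k(q,c)$ be the proportion of classes $s$ modulo $4q^2c$ for which $(q,c,-1,s)$ represents a $D$ of period $k$ when $s$ is large. By Lemma \ref{lm:family}, \eqref{eq:size} and Theorem \ref{thm:structure},
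\[
S_k(x)=C_k(B)N+O(B^5+B^{-\frac1{50}}N+N^{1-\delta_0}),\qquad C_k(B)=\sum_{q,c\leq B}\frac{2q}c\rho_k(q,c).
\]
Letting $x\rightarrow+\infty$, we get $C_k(B')-C_k(B)\ll B^{-1/50}$ for all $B'>B$. Hence
\begin{equation}\label{eq:Codd}
C_k:=\sum_{q,c\geq1}\frac{2q}c\rho_k(q,c)=C_k(B)+O(B^{-\frac1{50}}).
\end{equation}
The choice $B=N^{1/6}$ gives the asserted formula.

\smallskip
\emph{Even $k$.} For each sign of $g$, consider the proportion of pairs of classes $(|g|,s)$ modulo $4q^2c$ for which $(q,c,g,s)$ represents a $D$ of period $k$ when $|g|$ and $s$ are large. Let $\rho_k(q,c)$ be the sum of these two proportions.

Fix $B$. The representations with $s\leq4B^3$ or $|g|\leq B^3$ account for $O_B(N)$ integers $D\leq x$. A pair of classes modulo $m$ contains $m^{-2}Z\log Z+O_m(Z)$ pairs of positive integers with product at most $Z$. By Lemma \ref{lm:family}, \eqref{eq:size} and Theorem \ref{thm:structure},
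\[
S_k(x)=N\log N\sum_{q,c\leq B}\frac{2q}c\rho_k(q,c)+O_B(N)+O(B^{-\frac1{50}}NL).
\]
We let $x$ and then $B$ tend to infinity. This gives the asserted formula, with the convergent series
\begin{equation}\label{eq:Ceven}
C_k:=\sum_{q,c\geq1}\frac qc\rho_k(q,c).
\end{equation}

\emph{Squarefree $D$.} Fix $B$ and $y>2B$. The requirement that $\varpi^2\nmid D$ for all $\varpi\leq y$ is one more congruence condition on $g,s$. So the $D\in\cR_k(B)$ of period $k$ that satisfy it number $(C_k(B,y)+o(1))NL$, for some constant $C_k(B,y)$.

If $\varpi>y$ and $\varpi^2\mid D$, then $\varpi^2\mid g$ or $\varpi^2\mid gs^2-4$. By \eqref{eq:size}, the first case occurs for $O_B(NL/y)$ representations. By Lemma \ref{lm:square}, the second occurs for $O_B(NL/y)+o(NL)$. Thus both the upper and the lower limit of $S_k^\flat(x)/(NL)$ are
\[
C_k(B,y)+O_B(1/y)+O(B^{-\frac1{50}}).
\]
Letting $y$ and then $B$ tend to infinity, we see that the limit $C_k^\flat$ exists.

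\smallskip
\emph{Positivity.} We use the classical construction behind Theorem \ref{thm:Friesen}. Let $(a_1,\dots,a_{k-1})=(2,\dots,2)$, except that for even $k$ the middle entry is $2b$ with $1\leq b\leq N^{1/4}$. For odd $k$ put $b=1$. Write
\[
\prod_{1\leq i<k}\begin{pmatrix}a_i&1\\1&0\end{pmatrix}=\begin{pmatrix}U&V\\V&W\end{pmatrix},\qquad V^2-UW=(-1)^k.
\]
If $a>b$ and $U\mid2aV+W$, then the integer
\[
D=a^2+\frac{2aV+W}U=\frac{(Ua+V)^2-(-1)^k}{U^2}
\]
has $\sqrt D=[a;\overline{a_1,\dots,a_{k-1},2a}]$, and its period is exactly $k$. Reducing the matrices modulo $2$ shows that $U$ is odd for odd $k$, while $U$ and $W$ are even for even $k$. The divisibility thus holds exactly when $a=a^*+At$, where $0\leq a^*<A$ and $A=U$ or $A=U/2$ respectively. Then $D=F(t)$, where $F\in\bZ[t]$ has leading coefficient $A^2$ and discriminant $-4$ or $1$ respectively.

For odd $k$, $F(t)$ is never divisible by $4$, and $F$ has at most two roots modulo $\varpi^2$ for odd $\varpi$. The primes $\varpi>y$ are handled by Lemma \ref{lm:square} with $g=-1$ and $s=2(Ua+V)$. So the $t$ with $F(t)$ squarefree have lower density at least $1-2\sum_{\varpi>2}\varpi^{-2}>\frac12$.

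For even $k$, $F$ is a product of two linear polynomials in $\bZ[t]$ with resultant $\pm1$. Their values are coprime, and each has at most one root modulo $\varpi^2$. Put $T=N/A\asymp N/b$. For $0\leq t\leq T$ both factors are $O(b^2T)$. Hence the number of these $t$ with $F(t)$ not squarefree is at most
\[
2T\sum_\varpi\varpi^{-2}+O(b\sqrt T)\leq(0.91+o(1))T.
\]
Each $b\leq N^{1/4}$ therefore yields $\gg N/b$ squarefree $D\leq x$ of period $k$, and different $b$ yield different $D$. Summing over $b$ gives $S_k^\flat(x)\gg N\log N$.

In both cases $C_k\geq C_k^\flat>0$, and Theorem \ref{thm:main} is proved.\qed

\subsection{Concluding Theorem \ref{thm:primes}}
By Lemmas \ref{lm:crude} and \ref{lm:cover}, it is enough to count the primes $D>N+4$ that are regular members of a line in $\sL$. By Lemma \ref{lm:regular}, $Q$ divides $4M^2=4Dq^2+4Q$, and so $Q\mid4D$. As $|Q|<2\sqrt D<D$, we get $Q\mid4$.

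If $Q\in\{1,4\}$, the polynomial $D(t)$ in \eqref{eq:param} is reducible and takes $O(1)$ prime values. These lines contribute $O(|\sL|)$.

Otherwise $Q\in\{-1,\pm2,-4\}$, and $D(t)$ has $1+(\frac Q\varpi)$ roots modulo each $\varpi\nmid2q$. Put $T=N/q\geq N^{\delta_0}$. By the upper bound sieve \cite[Theorem 2.2]{HR74}, the line contains
\[
\ll T\prod_{\substack{\varpi\leq\sqrt T,\ \varpi\nmid2q\\ (\frac Q\varpi)=1}}\Big(1-\frac2\varpi\Big)\ll\frac{N}{q^{1-\varepsilon}\log N}
\]
primes $D>N+4$. Since $Q$ is not a square, Lemma \ref{lm:roots} shows that there are $O(R^{\frac12+\varepsilon})$ such lines with $q\leq R$. The sum of $q^{-1+\varepsilon}$ over these lines is therefore bounded, and the theorem follows.\qed

\section{Estimate for irregular members}\label{sec:irregular}

This section is devoted to Theorem \ref{thm:key}. All constants, exponents and degrees here depend only on $k$ and $\eta$.

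Fix one of the families \eqref{eq:param}. Let $\cT$ be the set of $t$ for which $D(t)$ is a member of the line, $[\sqrt{D(t)}]=a(t)$ and $\ell(D(t))=k$. It lies in a progression of at most $H_0:=2N/q\geq N^\eta$ terms.

\begin{lemma}\label{lm:pieces}
For each $0\leq j<k$, there are $0<\theta_j\leq1$ and $d_j\geq1$ with the following property. With $H_j=H_0^{\theta_j}$, the set $\cT$ is a union of $O(H_0/H_j)$ subsets $\cT'$, each contained in a progression of at most $H_j$ terms. On each $\cT'$, the partial quotients $a_0,\dots,a_j$ of $\sqrt{D(t)}$ agree with polynomials in $\bQ[t]$ of degree at most $d_j$.
\end{lemma}

\begin{proof}
For $j=0$, take $\cT'=\cT$ and $\theta_0=d_0=1$. Suppose the claim holds for some $j<k-1$, and fix a non-empty $\cT'$. By the recurrence for the convergents and by \eqref{eq:uv}, the numbers $u_{j+1}$ and $v_{j+1}$ agree on $\cT'$ with polynomials $u(t)$ and $v(t)$ of bounded degree. For $t\in\cT'$ we have $v(t)\geq1$ and
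\[
a_{j+1}=[R(t)],\qquad R(t):=\frac{u(t)+a(t)}{v(t)},\qquad 0<R(t)\leq2N\leq H_j^A,
\]
where $A=\lceil2/(\eta\theta_j)\rceil$. By Lemma \ref{lm:rational}, $\cT'$ is a union of $O(H_j^{1-\theta})$ subsets, each in a progression of at most $H_j^\theta$ terms, on which $a_{j+1}$ agrees with a rational polynomial of bounded degree. Take $\theta_{j+1}=\theta\theta_j$.
\end{proof}

Apply the lemma with $j=k-1$. By \eqref{eq:unit}, for each $\cT'$ there are $X,Y\in\bQ[t]$ of bounded degree such that
\[
\varepsilon_{D(t)}=X(t)+Y(t)\sqrt{D(t)}\qquad(t\in\cT').
\]
The polynomial $X^2-DY^2-(-1)^k$ vanishes on $\cT'$. If it is not zero, then $|\cT'|\ll1$. The total contribution of such $\cT'$ is
\[
\ll H_0/H_{k-1}\ll N^{1-\eta\theta_{k-1}}/q.
\]

Suppose now that $X^2-DY^2=(-1)^k$ identically. In the ring $\bQ[t][\sqrt{D(t)}]$, put $Z=M(t)+q\sqrt{D(t)}$. Its conjugate is $Q/Z$, and
\[
M(t)=\frac{Z+Q/Z}{2},\qquad\sqrt{D(t)}=\frac{Z-Q/Z}{2q}.
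\]
Since $M(t)$ has degree one, this ring is the Laurent polynomial ring $\bQ[Z,Z^{-1}]$, whose units are the monomials. Hence
\[
X+Y\sqrt D=\lambda Z^n,\qquad\lambda\in\bQ^\times,\quad n\in\bZ,\quad\lambda^2Q^n=(-1)^k.
\]
Specialize to $t\in\cT'$, and write $D=D(t)$, $M=M(t)$. Both $\varepsilon_D$ and $M+q\sqrt D$ are positive, so $\lambda=|Q|^{-n/2}$ and
\[
\varepsilon_D=\Big(\frac{M+q\sqrt D}{\sqrt{|Q|}}\Big)^n.
\]
As $|Q|<2\sqrt D$, the base exceeds $(\sqrt D/2)^{1/2}$. For $D\geq1024$, the inequalities $1<\varepsilon_D<(2\sqrt D)^k$ then give $1\leq n\leq3k$. The rational number $|Q|^{n/2}$ is consequently an integer, and $D$ is regular.

The $D<1024$ contribute $O(1)$. Theorem \ref{thm:key} follows, with $\delta(\eta)=\min\{\eta\theta_{k-1},\eta/2\}$.\qed

\appendix

\section{Integral parts of rational functions}

We use a classical consequence of Weyl's inequality; see \cite{Ba86} or \cite[Section 5]{Gow01}. For each $d\geq1$ there is $0<\gamma\leq\frac12$ such that, uniformly in $\lambda\in\bR$ and $H\geq1$,
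\begin{equation}\label{eq:Weyl}
\min_{1\leq r\leq H^{1/2}}\|\lambda r^d\|\ll_dH^{-\gamma}.
\end{equation}
The first lemma is a variant of the partition results in \cite[Section 5]{Gow01}.

\begin{lemma}\label{lm:poly}
For each $d\geq0$ there is $0<\theta\leq\frac12$ with the following property. Let $H\geq1$, let $I$ be a progression of at most $H$ terms, and let $F\in\bR[t]$ have degree at most $d$. Then $I$ is a union of $O_d(H^{1-\theta})$ progressions $J$ of at most $H^\theta$ terms each. For each $J$ there is $G\in\bQ[t]$ of degree at most $d$ such that
\[
G(t)\in\bZ,\qquad F(t)-G(t)\ll_d1\qquad(t\in J).
\]
\end{lemma}

\begin{proof}
The case $d=0$ is clear, with $\theta=\frac12$. Let $d\geq1$. After an affine change of variable, $I$ is an interval of integers in $[1,H]$. Let $\lambda$ be the coefficient of $t^d$ in $F$. Choose $r$ as in \eqref{eq:Weyl}, and let $m$ be an integer nearest to $\lambda r^d$.

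Put $H_1=H^{\gamma/d}\leq H^{1/2}$. Cut $I$ into $O(r+H/H_1)=O(H/H_1)$ progressions of difference $r$, each with at most $H_1$ terms. On each of them, writing $t=t_0+rz$ with $0\leq z<H_1$, we have
\[
F(t)=mz^d+F_1(z)+O_d(1),\qquad\deg F_1<d.
\]
Apply the induction hypothesis to $F_1$ and $H_1$. If $\theta'$ is the exponent for degree $d-1$, the lemma follows with $\theta=\theta'\gamma/d$.
\end{proof}

\begin{lemma}\label{lm:rational}
For all integers $d,A\geq1$ there are $0<\theta<1$ and $d'\geq1$ with the following property. Let $H\geq1$, let $I$ be a progression of at most $H$ terms, and let $R$ be a quotient of real polynomials of degree at most $d$. Then there are $O_{d,A}(H^{1-\theta})$ pairs $(J,G)$ such that:
\begin{itemize}
\item $J$ is a progression of at most $H^\theta$ terms, and $G\in\bQ[t]$ has degree at most $d'$;
\item for every $t\in I$ at which $R$ is finite and $|R(t)|\leq H^A$, some pair satisfies $t\in J$ and $[R(t)]=G(t)$.
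\end{itemize}
\end{lemma}

\begin{proof}
A single point can always be covered by a one-term progression and a constant polynomial. We may therefore assume that $H\geq256$ and $R\neq0$, and, as before, that $I$ is an interval in $[1,H]$. We cover individually the $O_d(H^{1/2})$ points within $H^{1/2}$ of a complex zero or pole of $R$.

Cut $I$ into $O(H^{3/4})$ intervals $I'$ of at most $H^{1/4}$ terms. It suffices to treat those $I'$ containing a point $t_0$ with $|R(t_0)|\leq H^A$ that has not yet been covered. Factoring $R$ shows that it is holomorphic in the disc $|z-t_0|\leq\frac12H^{1/2}$, and that $|R(z)|\leq3^dH^A$ there. Let $F$ be the Taylor polynomial of $R$ at $t_0$ of degree $d'=4A$. By Cauchy's estimates,
\[
R(t)-F(t)\ll_dH^A(2H^{-\frac14})^{d'+1}\ll_{d,A}1\qquad(t\in I').
\]

Apply Lemma \ref{lm:poly} to $F$ and $I'$, with $H^{1/4}$ in place of $H$, and let $\theta'$ be its exponent. On each resulting progression $J$, the difference $[R(t)]-G(t)$ is an integer of size $O_{d,A}(1)$. We take the pairs $(J,G+e)$ for all integers $e$ in this bounded range. The lemma follows with $\theta=\theta'/4$.
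\end{proof}

\section{Large square factors of $gs^2-4$}

The following estimate is a two-variable form of the familiar treatment of squarefree values of quadratic polynomials through the Pell equation.

\begin{lemma}\label{lm:square}
Let $y,Z\geq2$. The number of pairs $(g,s)$ with $g\neq0$, $s\geq3$ and $|g|s\leq Z$, such that $\varpi^2\mid gs^2-4$ for some $\varpi>y$, is $O(y^{-1}Z\log Z+Z)$. The number of those with $g=-1$ is $O(Z/y+Z/\log Z)$.
\end{lemma}

\begin{proof}
Consider a box $G\leq|g|<2G$, $S\leq s<2S$. Put $X=\min\{G,S\}$ and $Y=\max\{G,S\}$.

For $y<\varpi\leq Y$, fix the variable with the shorter range. The other one lies in at most two classes modulo $\varpi^2$. These primes contribute
\[
\ll\sum_{y<\varpi\leq Y}\Big(\frac{GS}{\varpi^2}+X\Big)\ll\frac{GS}y+\frac{GS}{\log2Y}.
\]

For $\varpi>Y$, write $gs^2-4=f\varpi^2$. Then $f$ is non-zero, has the sign of $g$, and is $O(GS^2/Y^2)$. So there are $O(X^2)$ pairs $(g,f)$. Fix one, and consider the solutions of $gs^2-fz^2=4$ with $z>0$ and $S\leq s<2S$. Each satisfies $|s\sqrt{|g|}-z\sqrt{|f|}|\leq4/s$, so any two of them satisfy $|sz'-s'z|\leq16$. They thus lie on at most $33$ straight lines, each of which meets the conic in at most two points. These primes contribute $O(X^2)$.

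The box therefore contains $O(GS/y+GS/\log2Y+X^2)$ pairs. Summing over powers of two $G,S$ with $GS\leq Z$ gives the first assertion. The terms with $G=1$ give the second.
\end{proof}

\end{document}
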